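\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\length}{length}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
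\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\title{AS-Gorenstein algebras without Noether normalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noether normalization, AS-regular algebra, AS-Gorenstein algebra,
noncommutative projective scheme, structure sheaf}
\subjclass[2020]{14A22, 16S38, 16E65, 16E20, 16W50}

\begin{abstract}
We show that Noether normalization fails for noncommutative graded algebras,
even under strong homological hypotheses. Over any field which is not algebraic
over a finite field, and for every $d\geqslant 2$, we construct a strongly
noetherian Koszul AS-Gorenstein domain of dimension $d$ which is neither a factor
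ring of, nor a finite module over, any noetherian AS-regular algebra. The
examples are obtained from a quantum cuspidal curve by changing its structure
sheaf along a modulo-torsion-invertible bimodule. The obstruction is a linear
recurrence that the shifts of the structure sheaf have to satisfy. For twisted
homogeneous coordinate rings of curves over an algebraically closed field of
characteristic zero, we prove that there is no other obstruction, outside one
class of singular rational curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about Noether normalization in noncommutative projective geometry.
A finitely generated commutative connected graded algebra is a factor ring of a
weighted polynomial ring, and it is a finite module over a polynomial subring.
These two facts allow one to reduce questions on duality, regularity and Hilbert
series to the case of a polynomial ring.

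The noncommutative substitutes for polynomial rings are the AS-regular algebras
of Artin and Schelter \cite{AS}. A homomorphism $T\to B$ of graded algebras is
called finite if $B$ is finitely generated as a left and as a right $T$-module.
If $T$ is noetherian and AS-regular, then such a map forces $B$ to satisfy the
condition $\chi$ and to have a balanced dualizing complex \cite{AZ,VdB}.
Stafford and Zhang found noetherian domains for which $\chi$ fails \cite{SZ1},
and these receive no such map. This leaves the following problem.

\begin{question}\label{question}
Let $B$ be a noetherian connected graded algebra with a balanced dualizing
complex, for instance an AS-Gorenstein algebra. Is $B$ a factor ring of a
noetherian AS-regular algebra? Is there at least a finite map from a noetherian
AS-regular algebra to $B$?
\end{question}

There is a good deal of positive evidence. Twisted homogeneous coordinate rings
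of elliptic normal curves, for a translation, are factor rings of Sklyanin
algebras, by Artin-Tate-Van den Bergh \cite{ATV} and Tate-Van den Bergh
\cite{TV}. Chan-Kirkman-Walton-Zhang proved that every quantum Kleinian
singularity is a hypersurface in an AS-regular algebra of dimension $3$
\cite[Theorem 0.5]{CKWZ}. An algebra which is finite over its center has a
polynomial Noether normalization. In general, the existence of a finite map has
had to be assumed. It is a hypothesis of the regularity criterion of
Kirkman-Won-Zhang \cite[Theorem 0.3]{KWZ}, and their concavity of $B$ is an
infimum over such maps, set equal to $\infty$ if there are none
\cite[Definition 0.9]{KWZ}. To our knowledge, no algebra with a balanced dualizing
complex was known to have none.

We answer both parts of Question \ref{question} in the negative. To make the
answer as strong as possible, we call \emph{any} finite map $T\to B$ a Noether
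normalization, provided $T$ is a noetherian, locally finite, bounded-below
$\ZZ$-graded algebra of finite global dimension.

The construction rests on an idea of Li, Shen and Wu \cite{LSW}. They separate
the space $(\qgr A,s)$, which consists of the quotient category and its shift,
from the structure sheaf placed on it. One space has many coordinate rings, and
these are linked by bimodules which are invertible modulo torsion. They use this
freedom to replace a singular coordinate ring by a regular one. We use it in the
other direction: starting from a hypersurface in an AS-regular algebra, we move
the structure sheaf to a position where no Noether normalization can exist. The
homological properties survive this move. The following constraint does not.

\begin{theorem}[Proposition \ref{char-poly}, Theorem \ref{obstruction}]
Suppose $B$ has a Noether normalization. Then there is a polynomial
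$p=\sum a_nt^n$ dividing some $(1-t^e)^r$ with the following property. If $Y$ is a
noetherian scheme and $F:\qgr B\to\coh Y$ is an exact functor taking all shifts
$\cB(n)$ of the structure sheaf to vector bundles, then
\[\textstyle\sum_n a_n\,[\det F\cB(-n)]=0\quad\text{in }\Pic Y.\]
\end{theorem}

For plane cubics and $p=(1-t)^3$, a relation of this kind is familiar from the
condition $(\sigma-1)^2\cL=0$ of \cite{ATV}. What matters here is that the zeros
of $p$ are always roots of unity \cite{StZ}, whereas an automorphism of a
cuspidal curve can act on its Picard group with any nonzero eigenvalue. The
resulting counterexample is an Ore extension of the commutative cusp.

\begin{theorem}[Theorems \ref{morita} and \ref{main},
Proposition \ref{properties}]\label{intro-main}
Let $q\in k\setminus\{0,1\}$, and let $B$ be generated by $z,a,b$, of degrees
$1,2,3$, subject to
\[ab=ba,\quad b^2=a^3,\quad za=q^2az+(1-q^2)b,\quad zb=q^3bz+(1-q^3)a^2.\]
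\begin{enumerate}
\item $B$ is a strongly noetherian AS-Gorenstein domain of dimension $2$. It is
Auslander-Gorenstein and Cohen-Macaulay.
\item $(\qgr B,s)\cong(\qgr A,s)$ for a hypersurface $A$ in a skew polynomial ring.
\item $B$ has a Noether normalization if and only if $q$ is a root of unity.
\end{enumerate}
\end{theorem}

Neither generation in degree one nor the Koszul property improves the situation.

\begin{theorem}[Theorem \ref{koszul}]
Suppose $k$ is not algebraic over a finite field, and let $d\geqslant2$. There is
a strongly noetherian, Koszul, Auslander-Gorenstein and Cohen-Macaulay domain,
AS-Gorenstein of dimension $d$, which has no Noether normalization.
\end{theorem}

For $q=2$ in characteristic zero, the algebra $B$ does not even have a nonzero
finite-dimensional graded module of finite projective dimension
(Corollary \ref{no-sop}). So nothing can play the role of the quotient by a system
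of parameters.

Finally, we show that the obstruction is sharp for curves. By Artin-Stafford
\cite{ASt}, the algebras in the next theorem agree in large degrees with the
connected graded domains of GK-dimension $2$ generated in degree one. A curve with
an automorphism $\sigma$ is called parabolic if it is singular and rational, and
$\sigma$ has exactly one fixed point on the normalization.

\begin{theorem}[Theorem \ref{curves}]
Let $k$ be algebraically closed of characteristic zero. Let $\cL$ be an ample line
bundle on an integral projective curve $X$, and $\sigma$ an automorphism such that
$(X,\sigma)$ is not parabolic. Then $B(X,\cL,\sigma)$ receives a finite map from a
noetherian AS-regular algebra if and only if $((\sigma^*)^e-1)^r[\cL]=0$ in
$\Pic X$ for some $e,r\geqslant1$.
\end{theorem}

The parabolic case is not decided here; see Remark \ref{open}.

Here is the plan. Section \ref{sec-pre} fixes notation and recalls the results we
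quote. The obstruction is established in section \ref{sec-obs}. In section
\ref{sec-cusp} we change the structure sheaf of the quantum cusp and study the new
coordinate ring. The counterexamples are proved in section \ref{sec-main}, and the
criterion for curves in section \ref{sec-curves}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations and Conventions}
All algebras are over a field $k$. Modules are graded right modules unless stated
otherwise, and homomorphisms preserve degrees. Noetherian means left and right
noetherian. We write $N(n)_i=N_{n+i}$, and $H_N(t)$ denotes the Hilbert series of
$N$. The $n$-th Veronese subring $D^{(n)}$ of $D$ is graded by $D^{(n)}_i=D_{ni}$.
Picard groups are written additively.

As in \cite{LSW}, a $\ZZ$-graded algebra is \emph{commonly graded} if it is locally
finite and bounded below. Its graded simple modules are finite-dimensional
\cite[Lemma 2.2]{LSW}.

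\begin{definition}\label{def-NN}
A \emph{Noether normalization} of a commonly graded algebra $D\neq0$ is a finite
map $T\to D$, where $T$ is a noetherian commonly graded algebra of finite graded
global dimension.
\end{definition}

We do not ask that the map be injective or that $T$ be connected. In particular, a
surjection from a noetherian AS-regular algebra is a Noether normalization.

\subsection{Structure sheaves and modulo-torsion-invertible bimodules}
For a right noetherian commonly graded algebra $D$, let $\qgr D$ be the category
of finitely generated graded modules modulo the finite-dimensional ones. Let $s$
be its shift functor. The image of a module $M$ in $\qgr D$ is written $\cM$. An
\emph{equivalence} $(\qgr D,s)\cong(\qgr D',s)$ is an equivalence of categories
commuting with $s$. The \emph{coordinate ring} of a triple $(\cC,O,s)$ is
$\bigoplus_n\Hom_{\cC}(O,s^nO)$, and $O$ is called its \emph{structure sheaf}. A
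noetherian AS-Gorenstein algebra $D$ of dimension at least $2$ is the coordinate
ring of $(\qgr D,\cD,s)$ \cite[Corollary 3.11]{LSW}.

The structure sheaf is changed by means of the following result.

\begin{theorem}[{\cite[Theorem 2.16]{LSW}}]\label{LSW}
Let $A,B$ be noetherian commonly graded algebras, and let ${}_BM_A$ and
${}_AM'_B$ be the bimodules of a graded Morita context. Suppose that they are
finitely generated on both sides, and that the maps $M\otimes_AM'\to B$ and
$M'\otimes_BM\to A$ have finite-dimensional cokernels. Then $-\otimes_BM$ induces
an equivalence $(\qgr B,s)\cong(\qgr A,s)$.
\end{theorem}

Such an $M$ is called \emph{modulo-torsion-invertible}. The equivalence takes
$\cB$ to $\cM$.

\subsection{Lifting homological properties}
An algebra $D$ is \emph{strongly noetherian} if $D\otimes_k\Gamma$ is noetherian
for every commutative noetherian algebra $\Gamma$. A connected graded algebra $D$
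is \emph{Koszul} if $\Tor_i^D(k,k)$ is concentrated in degree $i$ for all $i$. We
use the Auslander-Gorenstein and Cohen-Macaulay conditions as in \cite{Lev}, the
latter with respect to GK-dimension. We say that $D$ is \emph{AGCM} if it is
noetherian and satisfies both. A finite-dimensional Frobenius algebra is AGCM.

\begin{lemma}\label{lifting}
Let $D$ be a connected graded algebra.
\begin{enumerate}
\item Let $g\in D$ be a homogeneous regular normal element of positive degree. If
$D/gD$ is AGCM, so is $D$. If $\deg g=1$ and $D/gD$ is Koszul, so is $D$.
\item Let $k=F_0\subseteq F_1\subseteq\cdots$ be an exhaustive algebra filtration
of $D$ by finite-dimensional graded subspaces. If $\gr D$ is AGCM, so is $D$. If
$\gr D$ is Koszul for the grading inherited from $D$, so is $D$.
\item If $D$ is AGCM, then it is AS-Gorenstein of dimension $\GKdim D$.
\end{enumerate}
\end{lemma}
\begin{proof}
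The assertions about AGCM algebras are \cite[Lemma 8.2]{ATV} together with
\cite[Theorem 5.10]{Lev} for (1), \cite[Lemma 4.4]{SZ2} for (2), and
\cite[Theorem 6.3]{Lev} for (3).

It remains to treat the Koszul property. In (1), the change of rings spectral
sequence shows that $\Tor^D_i(k,k)$ is an extension of subquotients of
$\Tor_i^{D/gD}(k,k)$ and $\Tor_{i-1}^{D/gD}(k,k)(-1)$. In (2), the normalized bar
complex of $D$ is finite-dimensional in each internal degree, and its associated
graded complex is the normalized bar complex of $\gr D$. Hence
$\dim\Tor_i^D(k,k)_j\leqslant\dim\Tor_i^{\gr D}(k,k)_j$ for all $i,j$.
\end{proof}

\section{An obstruction to Noether normalization}\label{sec-obs}
We first attach a product of cyclotomic polynomials to each noetherian algebra of
finite global dimension. We then show that a Noether normalization turns this
polynomial into a recurrence for the shifts of the structure sheaf.

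\subsection{Characteristic polynomials}
For a commonly graded algebra $D$, let $K_0(D)$ be the Grothendieck group of
finitely generated graded projective modules. It is a $\ZZ[t^{\pm1}]$-module with
$t[P]=[P(-1)]$. Let $K_0^{\mathrm{fd}}(D)$ be the submodule generated by the Euler
classes of those bounded complexes of such modules which have finite-dimensional
homology.

\begin{definition}
The \emph{recurrence ideal} of $D$ is
\[\fa(D)=\{p\in\ZZ[t^{\pm1}]\mid p\,[D]\in K_0^{\mathrm{fd}}(D)\}.\]
\end{definition}

The next lemma and its proof are due to Stephenson and Zhang \cite{StZ}. We repeat
the argument because our algebras may have components of negative degree.

\begin{lemma}\label{growth}
Let $T$ be a right noetherian commonly graded algebra and $\lambda>1$. There is a
constant $c$ such that $\dim T_n\leqslant c\lambda^n$ for all $n$.
\end{lemma}
\begin{proof}
Choose positive integers $m_1<m_2<\cdots$ with $\sum\lambda^{-m_i}\leqslant1$. For
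as long as possible, choose homogeneous elements
$x_i\notin x_1T+\cdots+x_{i-1}T$ of degree $l_i\geqslant m_i$. Since $T$ is right
noetherian, this stops after some number $r$ of steps. Then
$T_n=\sum_{i\leqslant r}x_iT_{n-l_i}$ for all $n\geqslant m_{r+1}$. Take $c$ such
that the inequality holds for $n<m_{r+1}$. By induction,
$\dim T_n\leqslant\sum_ic\lambda^{n-l_i}\leqslant c\lambda^n$ for all larger $n$.
\end{proof}

For connected algebras, the following is also contained in \cite{StZ}.

\begin{proposition}\label{char-poly}
Let $T$ be a noetherian commonly graded algebra of finite graded global dimension.
There is a polynomial $p_T\in\fa(T)$ which divides $(1-t^e)^r$ in $\ZZ[t]$ for some
$e,r\geqslant1$. If $T$ is connected, one may take $p_T=1/H_T(t)$.
\end{proposition}
\begin{proof}
The finitely generated graded projective modules form a Krull-Schmidt category,
since their Hom spaces are finite-dimensional. Up to isomorphism and shift, the
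indecomposable ones are $P_i=e_iT$, $1\leqslant i\leqslant m$, for suitable
primitive idempotents $e_i\in T_0$. Their classes form a basis of $K_0(T)$. Let
$S_i$ be the simple top of $P_i$. It is finite-dimensional and has a finite
resolution by finitely generated graded projective modules. Write the Euler class
of this resolution as
\[[S_i]=\textstyle\sum_jd_{ij}[P_j]\in K_0^{\mathrm{fd}}(T),\qquad
d_{ij}\in\ZZ[t^{\pm1}],\]
and put $\Delta=\det(d_{ij})$. By Cramer's rule,
$\Delta[P_j]\in K_0^{\mathrm{fd}}(T)$ for all $j$. Hence $\Delta\in\fa(T)$.

For a finitely generated graded module $N$, put
\[h_l(N)=\textstyle\sum_n\length_{e_lT_0e_l}(N_ne_l)\,t^n\in\ZZ((t)).\]
This is additive on exact sequences, $h_l(N(-1))=t\,h_l(N)$, and
$h_l(S_i)=\delta_{il}$. So the matrix $(h_l(P_j))_{j,l}$ is inverse to $(d_{ij})$.
In particular $\Delta$ is a unit of $\ZZ((t))$, and therefore $\Delta=\pm t^np_T$
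with $p_T\in\ZZ[t]$ and $p_T(0)=1$.

By Lemma \ref{growth}, the series $h_l(P_j)$ converge for $0<|t|<1$. Thus $p_T$ has
no zero in the open unit disc. The inverses of its zeros are then algebraic
integers all of whose conjugates have absolute value at most $1$. By Kronecker's
theorem they are roots of unity, so $p_T$ divides some $(1-t^e)^r$. If $T$ is
connected, then $m=1$ and $h_1(P_1)=H_T(t)$.
\end{proof}

\subsection{Recurrences for the structure sheaf}

\begin{theorem}\label{obstruction}
Let $D$ be a right noetherian commonly graded algebra.
\begin{enumerate}
\item If $T\to D$ is a Noether normalization, then $p_T\in\fa(D)$.
\item Let $Y$ be a noetherian scheme, and let $F:\qgr D\to\coh Y$ be an exact
functor such that $F\cD(n)$ is locally free for all $n$. If
$\sum a_nt^n\in\fa(D)$, then
\[\textstyle\sum_na_n\,[\det F\cD(-n)]=0\quad\text{in }\Pic Y.\]
\end{enumerate}
\end{theorem}
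\begin{proof}
(1) The functor $-\otimes_TD$ gives a $\ZZ[t^{\pm1}]$-linear map $K_0(T)\to K_0(D)$
sending $[T]$ to $[D]$. It suffices to show that it maps $K_0^{\mathrm{fd}}(T)$ into
$K_0^{\mathrm{fd}}(D)$. Let $P_\bullet$ be a bounded complex of finitely generated
graded projective $T$-modules with finite-dimensional homology. As $T$ is left
noetherian, the left $T$-module $D$ has a resolution by finitely generated graded
free modules. Hence $\Tor_j^T(H_i(P_\bullet),D)$ is finite-dimensional for all
$i,j$. The homology of the bounded complex $P_\bullet\otimes_TD$ is filtered by
subquotients of finitely many of these spaces, so it is finite-dimensional.

(2) A finitely generated graded projective module is a summand of a finite sum of
shifts of $D$. So $F$ takes it to a vector bundle, and $\det F$ defines a group
homomorphism $K_0(D)\to\Pic Y$. A bounded complex of such modules with
finite-dimensional homology is exact in $\qgr D$. Its image under $F$ is a bounded
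exact complex of vector bundles, and the alternating sum of the determinants of
its terms is zero. Thus the homomorphism vanishes on $K_0^{\mathrm{fd}}(D)$. Now
apply it to $\sum a_nt^n[D]=\sum a_n[D(-n)]$.
\end{proof}

The relation in (2) depends on the structure sheaf, and not only on $(\qgr D,s)$.
The next section exploits this.

\section{Structure sheaves of the quantum cusp}\label{sec-cusp}
In this section we construct two coordinate rings $A$ and $B$ of the same space.
Fix $q\in k\setminus\{0,1\}$. Everything takes place inside the quantum plane
\[S=k\langle x,y\rangle/(yx-qxy),\qquad\deg x=\deg y=1.\]

\subsection{The quantum cusp}
Let $C=k[x^2,x^3]$, let $\sigma$ be the automorphism of $C$ with
$\sigma(x^i)=q^ix^i$, and let
\[A=k[y]+x^2S=C[y;\sigma].\]
The monomials $x^iy^j$ with $i\neq1$ form a basis of $A$. This algebra is the
factor of the skew polynomial ring $k[a,b][y;\sigma]$ by the normal element
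$b^2-a^3$, where $a\mapsto x^2$ and $b\mapsto x^3$.

The element $y$ is regular and normal in $A$ and in $S$. Put
$w=xy^{-1}\in S[y^{-1}]$. Then
\[y^nf(w)y^{-n}=f(q^nw),\qquad S_n=\{f(w)y^n\mid f\in k[w],\ \deg f\leqslant n\}.\]
The ring $A[y^{-1}]$ is strongly graded, with degree zero part $R=k[w^2,w^3]$.
Localization therefore gives an exact functor
\[\rho:\qgr A\to\coh(\Spec R),\qquad N\mapsto N[y^{-1}]_0.\]
For $c\in k$, let
\[P_c=k(1+cw)+w^2k[w]=\{f\in k[w]\mid f'(0)=cf(0)\}.\]
So $P_0=R$. These are Schanuel's modules over the cusp (see \cite{Sw}), and the
first part of the next lemma is classical.

\begin{lemma}\label{pic}
\begin{enumerate}
\item Each $P_c$ is an invertible $R$-module, and $c\mapsto[P_c]$ is an injective
group homomorphism $(k,+)\to\Pic R$.
\item Let $N$ be an object of $\qgr A$ such that $\rho N$ is projective with
determinant $P_c$. Then, for all $n\in\ZZ$, the module $\rho(N(-n))$ is projective
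with determinant $P_{q^nc}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $P_cP_d\subseteq P_{c+d}$. The product contains $(1+cw)(1+dw)$. It also
contains $(1+cw)w^2k[w]+w^4k[w]$, which equals $w^2k[w]$. Hence $P_cP_d=P_{c+d}$,
and in particular $P_cP_{-c}=R$. Suppose $P_c=fR$. Then $fk[w]=P_ck[w]=k[w]$, so
$f$ is a nonzero constant. As $f\in P_c$, this forces $c=0$.

(2) We have $\rho(N(-n))=N[y^{-1}]_{-n}=(\rho N)y^{-n}$. As a right $R$-module,
this is $\rho N$ twisted by the automorphism $f\mapsto y^{-n}fy^n$. Twisting
preserves projectivity and commutes with determinants. The twist of $P_c$ is
$P_cy^{-n}=y^{-n}P_{q^nc}\cong P_{q^nc}$.
\end{proof}

\subsection{A second coordinate ring}
For $c,d\in k$, define a graded subspace of $S$ by
\[M(c,d)=\bigoplus_{n\geqslant0}\{f(w)y^n\mid f\in P_{c-q^nd},\ \deg f\leqslant n\}.\]
It contains $x^2S$. The identity $f(w)y^n\cdot g(w)y^m=f(w)g(q^nw)y^{n+m}$ shows
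that
\begin{equation}\label{product}
M(c,d)\,M(d,e)\subseteq M(c,e)\qquad\text{for all }c,d,e\in k.
\end{equation}
Note that $M(0,0)=A$. Put $\gamma=(1-q)^{-1}$ and
\[B=M(\gamma,\gamma),\qquad M=M(\gamma,0),\qquad M'=M(0,\gamma).\]
By \eqref{product}, $B$ is a connected graded subalgebra of $S$, and
$(A,B,M,M')$ is a graded Morita context under the multiplication of $S$.

\begin{lemma}\label{ore}
Let $z=x+y$. Then $B=k[z]+x^2S$. It is the Ore extension $C[z;\sigma,\delta]$ with
$\delta(x^i)=(1-q^i)x^{i+1}$. In particular, $B$ is a noetherian domain with the
presentation given in Theorem \ref{intro-main}, and
\[H_B(t)=(1-t+t^2)/(1-t)^2.\]
\end{lemma}
\begin{proof}
Since $\gamma-q\gamma=1$, the element $z=(1+w)y$ lies in $B$. For each $n$, the
space $(x^2S)_n$ has codimension at most one in $B_n$, and $z^n\notin x^2S$. So
$B=k[z]+x^2S$. The elements $x^iz^j$ form a basis of $S$, and hence
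$B=\bigoplus_jCz^j$. Finally,
\[zx^i=q^ix^iy+x^{i+1}=q^ix^iz+(1-q^i)x^{i+1}.\]
This gives the Ore extension. Taking $a=x^2$, $b=x^3$ and $i=2,3$ gives the
presentation, and counting the basis gives the Hilbert series.
\end{proof}

\begin{theorem}\label{morita}
The $(B,A)$-bimodule $M$ is modulo-torsion-invertible. The induced equivalence
$(\qgr B,s)\cong(\qgr A,s)$ takes $\cB$ to $\cM$, and $\rho\cM\cong P_\gamma$.
\end{theorem}
\begin{proof}
Since $k[x]=C+xC$, the algebra $S$ is generated by $1$ and $x$ as a left or right
module over $A$ or $B$. As $A$ and $B$ are noetherian, the submodules $M$ and $M'$
of $S$ are finitely generated on both sides.

The ideal $MM'$ of $B$ contains $(x^2S)^2$. It also contains the product of
$(1+\gamma w)y\in M$ and $(1-q\gamma w)y\in M'$, which is congruent to $z^2$ modulo
$x^2S$. Thus the image of $x^2S$ in the noetherian algebra $B/MM'$ is a square-zero
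ideal of finite codimension. It follows that $B/MM'$ is finite-dimensional. The
same argument, with $y$ in place of $z$, applies to $A/M'M$. Now Theorem \ref{LSW}
gives the equivalence. Finally, $M[y^{-1}]_0=\bigcup_nM_ny^{-n}=P_\gamma$.
\end{proof}

Next we check that the change of structure sheaf has preserved the homological
properties.

\begin{proposition}\label{properties}
Let $D$ be $B$ or $B^{(4)}[u_1,\dots,u_m]$, where $m\geqslant0$ and the $u_i$ are
central variables of degree one. Then $D$ is a strongly noetherian AGCM domain. It
is AS-Gorenstein, of dimension $2$ in the first case and $m+2$ in the second. In
the second case it is Koszul. Moreover, $B$ is finite over $B^{(4)}$.
\end{proposition}
\begin{proof}
Filter $S$ by giving $x$ weight $1$ and $y$ weight $2$, so that $\gr S=S$. The
leading term of $x^iz^j$ is $x^iy^j$. Hence $\gr B=A$ and $\gr B^{(4)}=A^{(4)}$ for
the induced filtrations.

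In $A$, the elements $y,x^2$ form a regular normalizing sequence. The quotient is
$k[b]/(b^2)$, which is Frobenius.

In $A^{(4)}$, the elements $y^4,x^4$ form a regular normalizing sequence of degree
one. Indeed, the quotient by $y^4$ has as a basis the monomials $x^iy^j$ with
$i\neq1$, $j\leqslant3$ and $4\mid i+j$, and multiplication by $x^4$ is injective
on it. The quotient by both elements has the basis $1$, $x^2y^2$, $x^3y$, $x^5y^3$.
It is a quantum exterior algebra on the two generators $x^2y^2$ and $x^3y$, so it
is Frobenius and Koszul.

By Lemma \ref{lifting}(1) and (2), the algebras $B$ and $B^{(4)}$ are AGCM, and
$B^{(4)}$ is Koszul. By Lemma \ref{lifting}(1), both properties pass to
$B^{(4)}[u_1,\dots,u_m]$. The GK-dimensions are read off from the Hilbert series,
and Lemma \ref{lifting}(3) gives the AS-Gorenstein property. All these algebras are
domains because $S$ is.

The algebras $A$ and $A^{(4)}[u_1,\dots,u_m]$ are generated by finitely many
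monomials, which commute up to nonzero scalars. So they stay noetherian after
tensoring with a commutative noetherian algebra, and this lifts through the
filtration to $D$. Finally, $A$ is finite over its subalgebra generated by $x^4$
and $y^4$, and hence over $A^{(4)}$. So $B$ is finite over $B^{(4)}$.
\end{proof}

In particular $B$ has a balanced dualizing complex, and it is the coordinate ring
of the triple $(\qgr A,\cM,s)$.

\section{Algebras without Noether normalizations}\label{sec-main}
We now apply the obstruction to the structure sheaves of the quantum cusp. The
notation of section \ref{sec-cusp} remains in force.

\begin{proposition}\label{root}
Let $D$ be a right noetherian commonly graded algebra, and let
$F:(\qgr D,s)\to(\qgr A,s)$ be an equivalence. Suppose that $\rho F\cD$ is
projective with determinant $P_c$, where $c\neq0$. Then $p(q)=0$ in $k$ for every
$p\in\fa(D)$. In particular, this holds for $D=B$.
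\end{proposition}
\begin{proof}
Let $p=\sum a_nt^n\in\fa(D)$. The functor $\rho F$ is exact. By Lemma \ref{pic}(2),
the module $\rho F\cD(-n)$ is projective with determinant $P_{q^nc}$. Theorem
\ref{obstruction}(2) and Lemma \ref{pic}(1) give
\[0=\textstyle\sum_na_n[P_{q^nc}]=[P_{c\,p(q)}]\quad\text{in }\Pic R,\]
and so $c\,p(q)=0$. The last assertion follows from Theorem \ref{morita}.
\end{proof}

\begin{theorem}\label{main}
The algebra $B$ has a Noether normalization if and only if $q$ is a root of unity.
If $q$ is not a root of unity, then no algebra $D$ as in Proposition \ref{root} has
a Noether normalization.
\end{theorem}
\begin{proof}
Let $T\to D$ be a Noether normalization. By Theorem \ref{obstruction}(1) and
Proposition \ref{root}, $p_T(q)=0$. Since $p_T$ divides $(1-t^e)^r$ in $\ZZ[t]$, we
get $q^e=1$.

Conversely, let $q$ have finite order $e$. Then $e\geqslant2$, and the elements
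$x^e$ and $z^e=x^e+y^e$ lie in $B$ and are central in $S$. They generate a
polynomial ring over which $S$, and hence $B$, is finite.
\end{proof}

Thus the existence of a Noether normalization is not an invariant of the space
$(\qgr A,s)$. Nor does it pass to Ore extensions, or lift from associated graded
algebras, since $B=C[z;\sigma,\delta]$ and $\gr B=A$.

\begin{theorem}\label{koszul}
Let $d\geqslant2$ and $D=B^{(4)}[u_1,\dots,u_{d-2}]$. Then $D$ is a strongly
noetherian Koszul AGCM domain, AS-Gorenstein of dimension $d$.
\begin{enumerate}
\item If $q$ is not a root of unity, then $D$ has no Noether normalization.
\item If $q^4\neq1$, then $D$ has no Noether normalization $T\to D$ with $T$
connected and $H_T(t)=(1-t)^{-n}$.
\end{enumerate}
An element $q$ as in (1) exists whenever $k$ is not algebraic over a finite field.
\end{theorem}
\begin{proof}
The properties of $D$ were proved in Proposition \ref{properties}. Let $T\to D$ be
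a Noether normalization, and let $T'$ be $T$ with all degrees multiplied by $4$.
Composing with $D\to B^{(4)}\subseteq B$, where $u_i\mapsto0$, we obtain a Noether
normalization $T'\to B$. In case (1) this contradicts Theorem \ref{main}. In case
(2) we have $p_{T'}=(1-t^4)^n$, and Proposition \ref{root} gives $q^4=1$, a
contradiction.
\end{proof}

Part (2) applies to roots of unity. So even a Koszul AS-Gorenstein domain which is
finite over its center need not be a factor ring of a quantum polynomial ring.

Over a commutative Cohen-Macaulay graded ring, the quotient by a system of
parameters has finite length and finite projective dimension. Over $B$ there may
be no such module at all.

\begin{corollary}\label{no-sop}
Suppose $k$ has characteristic zero, and $q$ is transcendental or a positive
rational number. Then every nonzero finite-dimensional graded $B$-module has
infinite projective dimension.
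\end{corollary}
\begin{proof}
Suppose a finite-dimensional graded module $N$ has a finite free resolution, with
Euler class $p\,[B]$. Then $p\in\fa(B)$ and $H_N=pH_B$. By Lemma \ref{ore},
\[(1-t)^2H_N(t)=(1-t+t^2)\,p(t).\]
By Proposition \ref{root}, $H_N(q)=0$. The coefficients of the Laurent polynomial
$H_N$ are nonnegative integers, so $N=0$.
\end{proof}

\section{Noether normalizations of noncommutative curves}\label{sec-curves}
In this final section we specialize the obstruction to twisted homogeneous
coordinate rings, and prove its converse for curves which are not parabolic.

\subsection{Twisted homogeneous coordinate rings}
Let $X$ be an integral projective variety, $\sigma$ an automorphism of $X$, and
$\cL$ a $\sigma$-ample line bundle. Put
$\cL_n=\cL\otimes\sigma^*\cL\otimes\cdots\otimes(\sigma^{n-1})^*\cL$ and
\[B(X,\cL,\sigma)=\textstyle\bigoplus_{n\geqslant0}H^0(X,\cL_n).\]
On a curve, every ample line bundle is $\sigma$-ample and the algebra
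$B(X,\cL,\sigma)$ is noetherian. In general, by \cite{AV}, it is right noetherian,
and $\cF\mapsto\bigoplus_{n\geqslant0}H^0(X,\cF\otimes\cL_n)$ takes coherent sheaves
to finitely generated modules. This functor induces an equivalence
$\coh X\cong\qgr B(X,\cL,\sigma)$, under which the shift becomes
$s\cF=(\sigma^{-1})^*(\cF\otimes\cL)$.

\begin{corollary}\label{tcr}
If $T\to B(X,\cL,\sigma)$ is a Noether normalization, then $p_T(\sigma^*)[\cL]=0$
in $\Pic X$. In particular, $((\sigma^*)^e-1)^r[\cL]=0$ for some $e,r\geqslant1$.
\end{corollary}
\begin{proof}
Write $p_T=\sum a_nt^n$ and $\ell_n=[s^{-n}\cO_X]\in\Pic X$. Then $\ell_0=0$ and
$\ell_{n+1}=\sigma^*\ell_n-[\cL]$. Hence $\ell_n-\ell_{n+1}=(\sigma^*)^n[\cL]$.
Applying Theorem \ref{obstruction} to $p_T$ and to $tp_T$, we get
$\sum a_n\ell_n=0$ and $\sum a_n\ell_{n+1}=0$. Subtract these two equations.
\end{proof}

\subsection{A criterion for curves}
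From now on $k$ is algebraically closed of characteristic zero. We say that an
algebra is \emph{normalizable} if it receives a finite map from a noetherian
connected graded AS-regular algebra.

\begin{lemma}\label{tools}
Let $X$ be an integral projective curve with an automorphism $\sigma$ and an ample
line bundle $\cL$. Then $B(X,\cL,\sigma)$ is normalizable in each of the following
cases.
\begin{enumerate}
\item $B(X,\cL_n,\sigma^n)$ is normalizable for some $n\geqslant1$.
\item $\sigma^*\cL\cong\cL$.
\item There are a smooth or nodal plane cubic $Y$, an automorphism $\tau$ of $Y$
acting trivially on $\Pic^0Y$, a finite morphism $\pi:X\to Y$ with
$\pi\sigma=\tau\pi$, and a line bundle $\cH$ of degree $3$ on $Y$ with
$\pi^*\cH\cong\cL$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The algebra $B(X,\cL_n,\sigma^n)$ is the $n$-th Veronese subring, and a
noetherian graded algebra is finite over its Veronese subrings.

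(2) In this case the algebra is the Zhang twist of the commutative ring
$\Gamma=\bigoplus_nH^0(X,\cL^{\otimes n})$ by a graded automorphism. For large $n$,
the space $V=\Gamma_1\oplus\cdots\oplus\Gamma_n$ generates $\Gamma$, and it is stable
under this automorphism. So $B(X,\cL,\sigma)$ is a factor ring of a Zhang twist of
the symmetric algebra of $V$. Such a twist is noetherian and AS-regular \cite{Zh}.

(3) The bundle $\cH$ embeds $Y$ as a plane cubic, and $(\tau^*-1)^2[\cH]=0$. If
$\tau^*\cH\not\cong\cH$, then $B(Y,\cH,\tau)$ is a factor ring of a noetherian
AS-regular algebra of dimension $3$, by \cite[Theorems 6.8 and 8.1]{ATV}. Otherwise
$B(Y,\cH,\tau)$ is normalizable by (2). As a right $B(Y,\cH,\tau)$-module,
\[B(X,\cL,\sigma)=\textstyle\bigoplus_{n\geqslant0}H^0(Y,\pi_*\cO_X\otimes\cH_n)\]
is finitely generated. The same holds on the left, because passing to opposite
algebras replaces $\sigma$ and $\tau$ by their inverses.
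\end{proof}

\begin{theorem}\label{curves}
Let $X$ be an integral projective curve with an automorphism $\sigma$ and an ample
line bundle $\cL$. Suppose $(X,\sigma)$ is not parabolic. Then the following are
equivalent.
\begin{enumerate}
\item $B(X,\cL,\sigma)$ is normalizable.
\item $B(X,\cL,\sigma)$ has a Noether normalization.
\item $((\sigma^*)^e-1)^r[\cL]=0$ in $\Pic X$ for some $e,r\geqslant1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) is Corollary \ref{tcr}.

(3) $\Rightarrow$ (1) Condition (3) is inherited by $(\cL_n,\sigma^n)$. By Lemma
\ref{tools}(1), we may replace $(\cL,\sigma)$ by this pair whenever convenient. If
$\sigma$ has finite order or $X=\PP^1$, then Lemma \ref{tools}(2) applies. So assume
that $\sigma$ has infinite order and $X\neq\PP^1$. Then the normalization
$\tilde X$ has genus at most one. Every point of $\tilde X$ lying over a singular
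point of $X$ is periodic under $\sigma$.

\emph{Case 1: $\tilde X$ has genus one.} We may assume that $\sigma$ is a
translation and that $\deg\cL=3m$. There are no periodic points, so $X$ is smooth.
Choose an isogeny $\pi:X\to Y$ of degree $m$. Then $\sigma$ descends to a
translation $\tau$ of $Y$, and $\pi^*:\Pic^3Y\to\Pic^{3m}X$ is surjective. So Lemma
\ref{tools}(3) applies.

\emph{Case 2: $\tilde X=\PP^1$.} Since $(X,\sigma)$ is not parabolic, there is a
coordinate $v$ in which $\sigma$ is $v\mapsto qv$, where $q$ is not a root of unity.
Only the images of $0$ and $\infty$ can be singular. Let
$\Lambda\subseteq\tilde\Lambda$ be the semilocal rings of $X$ at these images and of
$\PP^1$ at $\{0,\infty\}$. Let $\fm\subseteq\fn$ be their Jacobson radicals, and
choose $h$ with $\fn^h\subseteq\fm$. There is a $\sigma$-equivariant isomorphism
$\Pic^0X\cong\tilde\Lambda^\times/\Lambda^\times$. Consider the subgroup
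\[U=(1+\fn)/(1+\fm).\]
The logarithm, taken modulo $\fn^h$, identifies $U$ with the vector space
$\fn/\fm$. The eigenvalues of $\sigma^*$ on it are among the $q^{\pm j}$ with
$1\leqslant j<h$. Therefore
\begin{equation}\label{bijective}
(\sigma^*)^n-1\ \text{ is bijective on $U$ for every }n\geqslant1.
\end{equation}

Suppose first that $0$ and $\infty$ have distinct images in $X$. Then $\Pic^0X=U$.
The class $(\sigma^*-1)[\cL]$ lies in $U$ and is killed by $((\sigma^*)^e-1)^r$. By
\eqref{bijective} it is zero, and Lemma \ref{tools}(2) applies.

Suppose now that they have the same image. Then $\Pic^0X/U\cong k^\times$, by
taking the ratio of the values of a unit at $0$ and $\infty$. We may assume that
$\deg\cL=3m$ with $m\geqslant h$. Let $Y$ be the nodal cubic obtained from $\PP^1$ by
identifying $0$ and $\infty$. Since $k+\fn^m\subseteq\Lambda$, the map $v\mapsto v^m$
defines a finite morphism $\pi:X\to Y$. We have $\pi\sigma=\tau\pi$ for
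$\tau:v\mapsto q^mv$, and $\tau$ acts trivially on $\Pic^0Y=k^\times$.

The map $\pi^*$ takes $\Pic^0Y$ onto $\Pic^0X/U$. So there is a line bundle $\cH$ of
degree $3$ on $Y$ such that $\xi=[\cL]-\pi^*[\cH]$ lies in $U$. As
$(\tau^*-1)^2[\cH]=0$, the class $\xi$ is killed by $((\sigma^*)^e-1)^{r+2}$. By
\eqref{bijective}, $\xi=0$. So Lemma \ref{tools}(3) applies.
\end{proof}

\begin{example}
Let $X$ be a singular rational curve whose normalization map is bijective, for
instance a cuspidal cubic. Let $\sigma$ act on the normalization by $v\mapsto qv$,
where $q$ is not a root of unity. Then $\Pic^0X=U$ is a nonzero vector space. By
\eqref{bijective}, there is exactly one $\sigma$-invariant line bundle of each
degree. By the proof of Theorem \ref{curves}, these are the only ample $\cL$ for
which $B(X,\cL,\sigma)$ has a Noether normalization. On such a curve, failure is
therefore the generic behaviour.
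\end{example}

\begin{remark}\label{open}
We do not know whether (3) implies (1) in Theorem \ref{curves} when $(X,\sigma)$ is
parabolic. Our counterexamples all come from singular curves, and they require an
element of infinite order in $k^\times$. So they do not decide Question
\ref{question} for noncommutative isolated singularities, for fixed rings of finite
groups acting on AS-regular algebras, or over fields which are algebraic over a
finite field.
\end{remark}

\end{document}
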